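# A short self-contained proof of the anti-Ramsey theorem for hypergraph paths and cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give one elementary proof of the exact anti-Ramsey numbers of linear paths, loose paths, linear cycles and loose cycles of length $k\ge4$ in $s$-uniform hypergraphs, for all $s\ge3$ and large $n$. The proof uses no Turán-type theorem and no stability theorem. The Turán numbers of linear and loose paths, which earlier proofs take as input, follow as a corollary.

## 1. Introduction

Let $V$ be a set of $n$ vertices, and call its $s$-subsets *edges*. A *loose path* of length $k$ is a sequence of $k$ distinct edges in which consecutive edges intersect and all other pairs are disjoint. A *loose cycle* is defined in the same way with a cyclic order. A loose path or cycle is *linear* if consecutive edges share exactly one vertex.

In a colouring of all the edges, a set of edges is *rainbow* if their colours are distinct. The anti-Ramsey number $\operatorname{ar}(n,s,\mathcal F)$, which goes back to Erdős, Simonovits and Sós [1], is the least $q$ such that every colouring with exactly $q$ colours contains a rainbow member of $\mathcal F$. Merging colours creates no rainbow set. Hence $\operatorname{ar}(n,s,\mathcal F)-1$ is the largest number of colours in a colouring with no rainbow member of $\mathcal F$.

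Fix $s\ge3$ and $k\ge4$. Let $\mathcal F$ be one of four families: the linear paths, the linear cycles, the loose paths or the loose cycles of length $k$. We call the first two the *linear case* and the last two the *loose case*. Put $\ell=\lfloor k/2\rfloor-1\ge1$ and

$$
\Phi(n)=\binom ns-\binom{n-\ell}s+\gamma(n),\qquad
\gamma(n)=\begin{cases}
1 & k\text{ even},\\
2 & k\text{ odd, loose case},\\
\binom{n-\ell-2}{s-2}+1 & k\text{ odd, linear case}.
\end{cases}
$$

**Theorem.** *For all sufficiently large $n$, we have $\operatorname{ar}(n,s,\mathcal F)=\Phi(n)+1$.*

### Previous work

Gu, Li and Shi [4, Theorems 1.2–1.5 of the arXiv version, where $t=\ell+1$] proved the theorem for:

- loose paths;
- linear paths, except when $k=5$ or when $k$ is odd and $s=3$;
- both kinds of cycles, when $k\ge8$ is even and $s\ge4$, or when $k\ge11$ is odd and $s\ge k+3$.

Tang, Li and Yan [11] completed the linear case. Building on this, Li, Tang, Wang and Yan [7] completed the loose case. For $s=3$, Liu, Song and Yuan [8] extended some of these results to other expansions of graphs by proving a further stability theorem.

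The established route, as in [4, 7], starts from two substantial inputs. One is the exact Turán numbers of paths and cycles [2, 3, 5, 6]. The other is the stability theorem of Kostochka, Mubayi and Verstraëte [6]. One then passes to a subhypergraph to which stability applies, and compares its missing edges with several classes of exceptional edges.

### What is new

The statement of the theorem is known, and our contribution is the proof. It covers the full range of [4, 7, 11] for $k\ge4$, treats paths and cycles together, and quotes no result. There are two simplifications.

1. The Turán and stability theorems are replaced by one greedy argument, Lemma 2. It finds $\ell$ vertices with a large *constant* number of common neighbours in an auxiliary graph.
2. This much weaker structure is enough once we track the colours that occur only at a single vertex. No global estimate of missing or exceptional edges is needed.

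Several devices are borrowed. Deleting vertices to gain a degree condition is standard (see Simonovits [10]), and counting the colours lost when a vertex is deleted is standard in graph anti-Ramsey theory. Restricting the colour of an edge by making it close a rainbow path is used in [4, Claim 6.1]. Claim A below is the path-extension idea of [4] and [7, Lemma 2.7]. Minimum-degree conditions for linear paths with $s=3$ were studied, by a different method, by Ma, Hou and Gao [9].

Throughout, asymptotic notation refers to $n\to\infty$ with all other parameters fixed.

## 2. The lower bound and a reduction

Given a set $L$ of $\ell$ vertices, call an edge *outer* if it is disjoint from $L$.

**Lower bound.** Give the edges meeting $L$ distinct colours, and use exactly $\gamma(n)$ further colours on the outer edges. In the odd linear case, do this by fixing $x,y\notin L$, giving distinct colours to the outer edges containing both, and giving one more colour to all other outer edges. In the other cases, distribute the $\gamma(n)$ colours arbitrarily.

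Each vertex lies in at most two edges of a member of $\mathcal F$. So each member has at least $k-2\ell$ outer edges, that is, at least two for even $k$ and at least three for odd $k$. In the linear case, at most one of them contains both $x$ and $y$. In every case two of them share a colour. Thus $\operatorname{ar}(n,s,\mathcal F)\ge\Phi(n)+1$.

**Reduction.** Say that a vertex $v$ *owns* a colour if that colour is used and every edge of that colour contains $v$. Deleting $v$ destroys exactly the colours that it owns. We shall prove the following.

**Proposition.** *There is $n_0$ such that the following holds for $n\ge n_0$. Suppose that a colouring has no rainbow member of $\mathcal F$, and that every vertex owns at least $\Phi(n)-\Phi(n-1)$ colours. Then, for some $\ell$-set $L$, the outer edges use at most $\gamma(n)$ colours. In particular, the colouring uses at most $\Phi(n)$ colours.*

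This implies the upper bound in the theorem. Indeed, suppose that a colouring on $n>n_0$ vertices has more than $\Phi(n)$ colours and no rainbow member of $\mathcal F$. By the Proposition, some vertex owns fewer than $\Phi(n)-\Phi(n-1)$ colours. Deleting it increases the excess of the number of colours over $\Phi$ by at least one. Repeating, we reach a colouring on $n_0$ vertices with more than $n-n_0$ colours. Hence $n<n_0+\binom{n_0}s$.

## 3. Two lemmas

**Lemma 1.** *For large $n$, a colouring with a rainbow linear path of length $k^2$ has a rainbow linear cycle of length $k$.*

*Proof.* Delete every $k$th edge of the path. This leaves vertex-disjoint rainbow paths $P_1,\dots,P_k$ of length $k-1$ with disjoint sets of colours. Choose $a_i$ in the first edge of $P_i$ and $b_i$ in its last edge, each lying in only one edge of $P_i$. Let $h_i$ consist of $a_i,b_i,a_{i+1}$ and $s-3$ vertices used nowhere else, with indices modulo $k$.

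Each $P_i$ together with $h_i$ is a linear cycle of length $k$. If none of these cycles is rainbow, then each $h_i$ has a colour that appears on $P_i$. In that case $h_1,\dots,h_k$ is a rainbow linear cycle. ∎

Let $N=\binom{n-2}{s-2}$, the number of edges containing a given pair.

**Lemma 2.** *Fix positive integers $m$ and $M$, and let $n$ be large. Let $H$ be an $s$-uniform hypergraph on $V$ in which every vertex lies in at least $(\ell-\frac13)N$ edges. Let $G$ be the graph of pairs that lie in at least $n^{s-5/2}$ edges of $H$. Then $H$ contains a linear path of length $m$, or $G$ contains the complete bipartite graph $K_{\ell,M}$.*

*Proof.* Suppose that $G$ has no $K_{\ell,M}$. All neighbours below are neighbours in $G$.

Let $P$ be a linear path in $H$, and let $v$ be a vertex that lies in its last edge and in no other edge of $P$. We also allow the path of length zero consisting of $v$ alone. Call $(P,v)$ *good* if

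> $v$ has a neighbour outside $V(P)$, or $v$ has fewer than $\ell$ neighbours in all.

A path of length zero is good, since $\ell\ge1$. It suffices to extend any good $(P,v)$ of length less than $m$ to a good pair with one more edge.

If $v$ has a neighbour $u\notin V(P)$, put $Q=\{v,u\}$. Otherwise put $Q=\{v\}$. Let $Y=V(P)\cup Q$, and let $Z$ be the set of vertices with at least $\ell$ neighbours in $Y$. Then $|Z|\le M\binom{|Y|}{\ell}=O(1)$.

Call a set $R$ a *candidate* if it is disjoint from $Y\cup Z$ and $Q\cup R\in H$. There are many candidates.

- If $Q=\{v,u\}$, only $O(n^{s-3})$ edges contain $Q$ and a further vertex of $Y\cup Z$. So there are at least $(1-o(1))n^{s-5/2}$ candidates.
- If $Q=\{v\}$, then $v$ has at most $\ell-1$ neighbours. At most $(\ell-1)N$ edges of $H$ contain $v$ and a neighbour, and $O(n^{s-5/2})=o(N)$ contain $v$ and a non-neighbour in $(Y\cup Z)\setminus\{v\}$. So there are at least $(\frac23-o(1))N$ candidates.

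For each candidate $R$, adding the edge $Q\cup R$ to $P$ gives a linear path $P'$ with vertex set $Y\cup R$. Say that $R$ *fails* if $(P',w)$ is good for no $w\in R$. In that case every $w\in R$ has at least $\ell$ neighbours, all in $Y\cup R$. As $w\notin Z$, at least one of them lies in $R$. So a failing $R$ is a union of components of $G-Y$, each with at least two vertices.

There are at most $n/2$ such components, so at most $(n/2)^{\lfloor (s-|Q|)/2\rfloor}$ candidates fail. If $s=3$ and $|Q|=1$, this bound is $n/2$, while there are at least $(\frac23-o(1))n$ candidates. In every other case the bound is $O(n^{s-3})$, which is again less than the number of candidates. So some candidate does not fail. ∎

## 4. Proof of the Proposition

Let $c$ be the colouring. Fix a constant $M$ that is large in terms of $k$ and $s$, and let $n$ be large in terms of $M$. Write $\Phi(n)-\Phi(n-1)=D+d$, where

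$$
D=\binom{n-1}{s-1}-\binom{n-\ell-1}{s-1}=(\ell+o(1))N,
\qquad
d=\begin{cases}\binom{n-\ell-3}{s-3}& k\text{ odd, linear case},\\ 0&\text{otherwise.}\end{cases}
$$

Note that $D$ is the number of edges that meet a given $\ell$-set and contain a given vertex outside it.

### 4.1. The sets $L$ and $W$

Form $H$ by choosing one edge of each colour. Every vertex owns at least $D$ colours, so it lies in at least $D$ edges of $H$. Also, $H$ has no linear path of length $k^2$. This is immediate if $\mathcal F$ consists of paths, and follows from Lemma 1 if it consists of cycles. By Lemma 2, some $\ell$-set $L$ has at least $M$ common neighbours in $G$.

Call a pair $Q$ *flexible* if, for every set $X$ of at most $ks$ vertices and every set $C$ of at most $k$ colours, some edge $e\supset Q$ satisfies $(e\setminus Q)\cap X=\emptyset$ and $c(e)\notin C$. Every pair in $G$ is flexible, since $X$ and $C$ exclude only $O(n^{s-3})$ of the edges of $H$ containing it. Thus the set

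$$W=\{v\in V\setminus L:\ \{u,v\}\text{ is flexible for every }u\in L\}$$

has at least $M$ vertices.

We use three conventions from now on.

- A *new* vertex is a vertex of $W$ not yet used in the construction at hand. Each construction has size bounded in terms of $k$ and $s$, so new vertices are always available.
- A *path* is a linear path in the linear case and a loose path in the loose case. Linear paths qualify in both cases.
- A path of length at least two is *anchored* if all its edges are outer and each of its two end edges contains a vertex of $W$ that lies in no other edge of the path.

**Claim A.** *No anchored path of length $k-2\ell$ is rainbow.*

*Proof.* Suppose that such a path is rainbow, and let $a,b\in W$ be the vertices that anchor its two ends. Write $L=\{u_1,\dots,u_\ell\}$ and choose new vertices $w_1,\dots,w_{\ell-1}$. Let $w_\ell=b$ if $\mathcal F$ consists of cycles, and let $w_\ell$ be new otherwise. The $2\ell$ consecutive pairs in

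$$a,\ u_1,\ w_1,\ u_2,\ w_2,\ \dots,\ u_\ell,\ w_\ell$$

are flexible. Enlarge them to edges one at a time. At each step, avoid the colours already used, and take the added vertices outside the path, the displayed sequence and the earlier edges. Together with the given path, these edges form a rainbow member of $\mathcal F$, a contradiction. ∎

For $v\notin L$, let $\mathcal E_v$ be the set of outer edges whose colour is owned by $v$. We shall repeatedly use the fact that an edge of $\mathcal E_v$ contains $v$ and differs in colour from every edge that avoids $v$.

**Claim B.** *Every $v\notin L$ has $|\mathcal E_v|\ge d$. If equality holds for at least $M/2$ vertices, then $W=V\setminus L$.*

*Proof.* The vertex $v$ owns at least $D+d$ colours. Each appears on an edge of $\mathcal E_v$ or on one of the $D$ edges that contain $v$ and meet $L$. Hence $|\mathcal E_v|\ge d$. If equality holds, then $v$ owns the colour of each of those $D$ edges.

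Suppose that equality holds for at least $M/2$ vertices. Let $u\in L$ and $z\notin L$, and let $X$ and $C$ be as in the definition of a flexible pair. Choose $k+1$ vertices $v_0,\dots,v_k\notin X\cup\{z\}$ for which equality holds. Choose an $(s-3)$-set $R$ avoiding these vertices and $X\cup\{u,z\}$. The edges $\{u,z,v_i\}\cup R$ have distinct colours, because $v_i$ owns the colour of the $i$th edge and lies in none of the others. One of these colours is outside $C$, so $\{u,z\}$ is flexible. ∎

### 4.2. Even $k$

Here Claim A says that the two edges of an anchored path of length two have the same colour.

Suppose that $v\in W$ and $e\in\mathcal E_v$. Let $f$ consist of one vertex of $e\setminus\{v\}$ and new vertices. Then $e,f$ is anchored and rainbow, a contradiction. So $\mathcal E_v=\emptyset$ for all $v\in W$, and Claim B gives $W=V\setminus L$.

Now let $e$ and $f$ be any distinct outer edges. Let $h$ consist of a vertex of $e\setminus f$, a vertex of $f\setminus e$ and new vertices. The paths $e,h$ and $h,f$ are anchored, so $c(e)=c(h)=c(f)$. Thus the outer edges use only one colour, as required.

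### 4.3. Odd $k$

Here Claim A says that no anchored path of length three is rainbow.

**Claim C.** *There is a set $K\subset V\setminus L$ with $|K|\le s^2$ such that the following holds for every $v\in W\setminus K$. In the loose case, $\mathcal E_v=\emptyset$. In the linear case, every edge of $\mathcal E_v$ has at least two vertices in $K$.*

*Proof.* Consider any configuration

$$v,w\in W,\qquad e\in\mathcal E_v,\quad f\in\mathcal E_w,\qquad v\notin f,\quad w\notin e. \tag{1}$$

The edges $e$ and $f$ cannot be disjoint. Otherwise, let $h$ consist of a vertex of $e\setminus\{v\}$, a vertex of $f\setminus\{w\}$ and new vertices. Then $e,h,f$ is anchored and rainbow.

Nor can $e,f$ be a path. Otherwise, let $f'$ consist of $w$ and new vertices. The path $e,f,f'$ is anchored, and only $e$ contains $v$, so $c(f')=c(f)$. Then $f'\in\mathcal E_w$ is disjoint from $e$, which we have just excluded.

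Hence (1) is impossible in the loose case, and it forces $|e\cap f|\ge2$ in the linear case.

If fewer than $s$ vertices $w\in W$ have $\mathcal E_w\ne\emptyset$, let $K$ be the set of these vertices. Otherwise, choose distinct $w_1,\dots,w_s\in W$ and edges $f_i\in\mathcal E_{w_i}$, and let $K=f_1\cup\dots\cup f_s$. Let $v\in W\setminus K$ and $e\in\mathcal E_v$. Since $e$ has only $s-1$ vertices besides $v$, it misses some $w_i$. Then $v,w_i,e,f_i$ satisfy (1), and the claim follows. ∎

**The loose case.** By Claims C and B, $W=V\setminus L$. So every path of three outer edges is anchored, and none is rainbow.

Suppose that three outer edges have distinct colours, and let $f$ be an edge of new vertices. Two of the three, say $e_1$ and $e_2$, differ in colour from $f$.

If $e_1\cap e_2=\emptyset$, take an outer edge $h$ meeting each of $e_1,e_2,f$. Two of these three edges differ in colour from $h$. They form a rainbow path with $h$ in the middle, a contradiction.

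If $e_1\cap e_2\ne\emptyset$, take disjoint edges $h_1,h_2$, where $h_i$ consists of a vertex of $e_i\setminus e_{3-i}$, a vertex of $f$ and new vertices. The path $e_{3-i},e_i,h_i$ gives $c(h_i)\in\{c(e_1),c(e_2)\}$. The path $e_i,h_i,f$ gives $c(h_i)\in\{c(e_i),c(f)\}$. Hence $c(h_i)=c(e_i)$, and $h_1,f,h_2$ is a rainbow path, again a contradiction.

So the outer edges use at most two colours, as required.

**The linear case.** We first find the special pair $\{x,y\}$. Choose vertices $v_i$ and edges $e_i\in\mathcal E_{v_i}$ successively, as follows. Put $X=K\cup e_1\cup\dots\cup e_{i-1}$ and take $v_i\in W\setminus X$. Only $O(n^{s-4})$ edges contain $v_i$ and at least three vertices of $X$, and there are none if $s=3$. On the other hand, $|\mathcal E_{v_i}|\ge\binom{n-\ell-3}{s-3}$ by Claim B. So some $e_i\in\mathcal E_{v_i}$ has at most two vertices in $X$. By Claim C it has exactly two, both in $K$.

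There are fewer than $s^4$ pairs in $K$. After $2s^5$ steps, some pair $\{x,y\}$ has therefore occurred $2s$ times. Relabelling, we have edges $e_1,\dots,e_{2s}$, any two of which meet exactly in $\{x,y\}$, with $e_i\in\mathcal E_{v_i}$ and $v_i\in W\setminus\{x,y\}$.

Let $\mathcal A$ be the set of outer edges that meet $W$ and avoid both $x$ and $y$. Let $\mathcal B$ be the set of outer edges that contain exactly one of $x,y$. We claim that

$$f\in\mathcal B,\quad h\in\mathcal A,\quad |f\cap h|=1,\quad (h\setminus f)\cap W\neq\emptyset\quad\Longrightarrow\quad c(f)=c(h). \tag{2}$$

Indeed, $|f\cup h|<2s$, so some $e_i\setminus\{x,y\}$ misses $f\cup h$. Then $e_i,f,h$ is an anchored path in which only $e_i$ contains $v_i$. It is not rainbow, so $c(f)=c(h)$.

Given disjoint $h,h'\in\mathcal A$, reserve a vertex of $W$ in each. Let $f$ consist of $x$, an unreserved vertex of $h$, an unreserved vertex of $h'$ and $s-3$ new vertices. By (2), $c(h)=c(f)=c(h')$. Any two edges of $\mathcal A$ are both disjoint from a third, made of new vertices. So all edges of $\mathcal A$ have one colour $\alpha$, and no vertex owns $\alpha$.

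Every $f\in\mathcal B$ also has colour $\alpha$. To see this, apply (2) with $h$ consisting of a vertex of $f\setminus\{x,y\}$ and new vertices.

It follows that, for $v\in W\setminus\{x,y\}$, every edge of $\mathcal E_v$ contains $v$, $x$ and $y$. Hence $|\mathcal E_v|\le\binom{n-\ell-3}{s-3}=d$, and Claim B gives $W=V\setminus L$. Now $\mathcal A\cup\mathcal B$ consists of all outer edges that do not contain both $x$ and $y$. So the outer edges use at most $\binom{n-\ell-2}{s-2}+1=\gamma(n)$ colours.

This completes the proof of the Proposition, and hence of the Theorem. ∎

## 5. Two consequences

**Extremal colourings.** *For large $n$, the colourings of Section 2 are the only ones with $\Phi(n)$ colours and no rainbow member of $\mathcal F$.*

In such a colouring, every vertex owns at least $\Phi(n)-\Phi(n-1)$ colours, by the Theorem for $n-1$. So the Proposition applies. To reach $\Phi(n)$ colours, the edges meeting $L$ must have distinct colours and the outer edges must use exactly $\gamma(n)$ further colours. In the odd linear case, the end of Section 4.3 shows that the outer edges are coloured as in Section 2.

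**Turán numbers of paths** [3, 5, 6]. *For large $n$, the largest $s$-uniform hypergraph on $n$ vertices with no linear (respectively, loose) path of length $k-1$ has $\Phi(n)-1$ edges, where $\Phi$ is taken in the linear (respectively, loose) case.*

Given such a hypergraph $H$, give its edges distinct colours and give all other edges one further colour. A rainbow cycle of length $k$ would contain a path of length $k-1$ in $H$. So $|H|+1\le\Phi(n)$ by the Theorem for cycles. For equality, take all edges meeting an $\ell$-set $L$. When $k$ is odd, add one outer edge in the loose case, or all outer edges through a fixed pair outside $L$ in the linear case.
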